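# Zero-sum cycles: the exact bound, non-cyclic groups, and minimum degree $k+O(1)$

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

Give each arc of a complete digraph a weight in a finite group $\Gamma$. The weight of a directed path or cycle is the product of its arc weights, in order. A cycle is *zero* if its weight is the identity. Directed cycles of length two (*digons*) are allowed.

Let $f(\Gamma)$ be the largest order of a weighted complete digraph with no zero cycle, and write $f(k)=f(\mathbb Z_k)$. Ordering $k$ vertices and giving forward arcs weight $0$ and backward arcs weight $1$ shows that $f(k)\ge k$.

**Previous results.** References other than the source paper are from memory.

* After work of Alon–Krivelevich and Mészáros–Steiner, the bound $f(\Gamma)\le 2|\Gamma|-2$ for nontrivial $\Gamma$ was proved by Berendsohn–Boyadzhiyska–Kozma and by Akrami et al.
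* Diwan, in the source paper, proved $f(k)<k+2\Omega(k)$.
* Campbell, Gollin, Hendrey and Steiner (*Optimal bounds for zero-sum cycles I*, below CGHS) proved $f(\Gamma)\le|\Gamma|$ for groups of odd order. They announced the even case for a sequel, which I have not seen.
* Much smaller bounds for $\mathbb Z_p^d$ are due to Letzter–Morrison and Christoph–Knierim–Martinsson–Steiner.
* For undirected graphs with vertex and edge weights in $\mathbb Z_k$, Diwan proved that minimum degree $2k-1$ forces a zero cycle, and that minimum degree $k$ does not. He conjectured that $k+1$ suffices. For complete graphs his bound is $k+1+2\Omega(k)$ vertices. I know of no later improvement of the degree bound.

**Results.** The first theorem replaces Diwan's main bound by the exact value.

**Theorem 1.** Let $\Gamma$ be any finite group. Consider a weighted complete digraph on $S\cup\{u\}$, where $u\notin S\neq\emptyset$. If $S$ contains no zero cycle, then for some $v\in S$ the $u$–$v$ paths have at least $|S|$ distinct weights. Consequently $f(\Gamma)\le|\Gamma|$, and **$f(k)=k$ for every $k\ge2$**.

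The proof is short and includes groups of even order. I claim no priority for the statement $f(\Gamma)\le|\Gamma|$, which CGHS announced. The next three theorems go beyond that announcement and are, to my knowledge, new.

**Theorem 2.** For every $\varepsilon>0$, every sufficiently large non-cyclic group satisfies $f(\Gamma)<(\frac12+\varepsilon)|\Gamma|$.

The constant $\frac12$ is optimal, as groups with a cyclic subgroup of index two show.

**Theorem 3.** An undirected graph with vertex and edge weights in $\mathbb Z_k$ has a zero cycle in each of the following cases:

* **(a)** its minimum degree is at least $k+C$, where $C$ is an absolute constant;
* **(b)** $k$ is an odd prime and its minimum degree is at least $k+2$;
* **(c)** $k$ is odd and the graph is $K_{k+2}$.

Part (a) proves Diwan's conjecture up to an additive constant, which I have not optimized. I do not prove the exact value $k+1$ in general. Part (c) is sharp by Diwan's example on $K_{k+1}$.

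For primes, completeness can also be dropped in the directed problem.

**Theorem 4.** Let $p$ be prime and let $G$ have minimum degree at least $p+1$. Replace each edge by two opposite arcs with arbitrary weights in $\mathbb Z_p$. Then there is a zero directed cycle.

## 2. Proof of Theorem 1

For $A\subseteq\Gamma$ put
$$H(A)=\{h:Ah=A\},\qquad \lambda_A(g)=|Ag\setminus A|.$$
Call $A$ *periodic* if its stabilizer $H(A)$ is nontrivial. Right translates of a set have conjugate stabilizers.

The next proof uses the atom method of Mader, Olson and Hamidoune. As I recall, CGHS use a similar inequality and an argument like Step 1 below. Deleting two vertices, as in Step 2, follows Diwan.

**Lemma 5.** If $Ag\ne A$, then $\lambda_A(g)\ge|H(A)|$.

*Proof.* Let $H=H(A)$ and $\Gamma_0=\langle H,g\rangle$. The function $\mu(X)=|Xg\setminus X|$ is the cut function of the digraph with arcs $b\to bg$. It is submodular, invariant under left translation, and additive over left cosets of $\Gamma_0$. It therefore suffices to show $\mu(X)\ge|H|$ for nonempty proper subsets $X$ of $\Gamma_0$ with $XH=X$.

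Choose such an $X$ minimizing $\mu(X)$ and then $|X|$, translated so that $1\in X$. Since $\mu(\Gamma_0\setminus X)=\mu(X)$, we have $|X|\le|\Gamma_0|/2$. For $b\in X$, the set $X\cap bX$ is nonempty, so $X\cup bX$ is proper. Submodularity gives $\mu(X\cap bX)\le\mu(X)$, whence $bX=X$.

Thus $X$ is a proper subgroup of $\Gamma_0$ containing $H$. So $g\notin X$, and $\mu(X)=|X|\ge|H|$. ∎

*Proof of Theorem 1.* Induct on $m=|S|$, the case $m=1$ being trivial. Let $A_x$ be the set of weights of $u$–$x$ paths, and suppose $|A_x|\le m-1$ for all $x\in S$.

**Step 1: every $A_x$ is periodic and has size $m-1$.** By induction, some $x^-\in S-x$ is reached with $m-1$ distinct weights by paths avoiding $x$. These weights form all of $A_{x^-}$. Appending the arc to $x$ gives
$$A_x=A_{x^-}\,w(x^-,x).\tag{1}$$
Iterating $x\mapsto x^-$ leads to a directed cycle in $S$. Its weight, read from one of its vertices $v$, is not the identity and stabilizes $A_v$. The set $A_x$ is a right translate of $A_v$, so it is periodic.

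**Step 2: $|A_xw(x,y)\setminus A_y|\le1$ for distinct $x,y\in S$.** Apply induction to $S-x-y$ and append an arc to $x$. This gives $m-2$ weights of $u$–$x$ paths avoiding $y$ (for $m=2$ there is nothing to prove). All these paths extend to $y$.

**Step 3: every $H(A_x)$ has order two.** Apply induction to $S-x$ with root $x$. For some $v\in S-x$, the set $W$ of weights of $x$–$v$ paths inside $S$ has at least $m-1$ elements. Hence $A_v=w(u,x)W$.

Put $A'=A_vw(v,x)$. Since $S$ has no zero cycle, $w(u,x)\notin A'$. By Step 2, $A_x\setminus A'=\{w(u,x)\}$.

Take $h\ne1$ in $H(A')$. It does not stabilize $A_x$, since it would then stabilize this singleton. Lemma 5 gives
$$|H(A_x)|\le|A_xh\setminus A_x|\le|A_xh\setminus A'|+|A'\setminus A_x|=2.$$
So $|H(A_x)|=2$. In particular $m-1$ is even.

**Step 4: parity.** Call $x,y$ equivalent if $A_x$ and $A_y$ are right translates. By (1), every class has at least two vertices.

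Within a class write $A_x=A\gamma_x$. Step 2 and Lemma 5 force $A_xw(x,y)=A_y$, so
$$\gamma_xw(x,y)\gamma_y^{-1}\in H(A)\cong\mathbb Z_2.$$
These modified weights have the same zero cycles as the original ones. On three vertices, the three digons and two directed triangles together use each arc twice, so these five cycles cannot all be nonzero in $\mathbb Z_2$.

Hence every class has exactly two vertices. Then $m$ is even, a contradiction.

Finally, if the whole digraph has no zero cycle, no $u$–$v$ path has weight $w(v,u)^{-1}$. Thus $|S|\le|\Gamma|-1$. ∎

## 3. Proof of Theorem 2

Let $\Gamma$ be non-cyclic of large order $k$. Suppose a weighting on $n\ge(\frac12+\varepsilon)k$ vertices has no zero cycle. Constants in this section depend only on $\varepsilon$.

We use three elementary facts. The function $\lambda_B$ is subadditive. It satisfies $\lambda_B(g)=\lambda_B(g^{-1})=\lambda_{\Gamma\setminus B}(g)$. Adding or removing one element of $B$ changes $\lambda_B(g)$ by at most one.

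*Switching* replaces $w(x,y)$ by $\phi(x)w(x,y)\phi(y)^{-1}$ and preserves zero cycles. Call a vertex set *generating* if, after every switching, the weights of its arcs generate $\Gamma$. By Theorem 1, every set of more than $k/2$ vertices is generating.

We grow a set $B$ of weights of paths from a fixed vertex $u$ to a current vertex $x$, starting with $x=u$ and $B=\{1\}$. Always $B\ne\Gamma$, since otherwise the arc $(x,u)$ closes a zero cycle. If $q$ vertices have been used, Theorem 1 supplies $n-q$ weights of return routes through the unused vertices. Hence
$$|B|\le k-n+q.\tag{2}$$

A *detour* in an unused set $R$ is the following step. Switch at $R$ so that all arcs from $x$ to $R$ have weight $1$. Choose an arc $(y,z)$ in $R$, of weight $g$, and extend the paths by $xz$ or by $xyz$. This uses two vertices and replaces $B$ by $B\cup Bg$, a gain of $\lambda_B(g)$. If $R$ is generating, some detour has positive gain.

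**Step 1: reduction to boundedly many weights.** The averaging here follows Erdős–Heilbronn and Olson.

Put $\ell=\lceil8/\varepsilon\rceil$. In the set of all unused vertices, take detours of positive gain until $|B|\ge12\ell$. Then take detours of gain at least $\ell$ for as long as possible. This uses at most $1+24\ell+2k/\ell\le\varepsilon k/2$ vertices. So the unused set $V'$ always has at least $(\frac12+\frac\varepsilon2)k$ vertices, and by (2) we finish with $12\ell\le|B|\le k/2$.

Switch as for a further detour. Let $X$ consist of $1$, the arc weights inside $V'$, and their inverses. Then $X$ generates $\Gamma$, and $\lambda_B<\ell$ on $X$.

Put $j=\lfloor|B|/(12\ell)\rfloor\ge |B|/(24\ell)$. Every $g\in X^{3j}$ has $|B\cap Bg|\ge3|B|/4$. Since $\sum_g|B\cap Bg|=|B|^2$,
$$|X^{3j}|\le4|B|/3<k.$$
We can therefore choose elements $g_i$ of word length exactly $3i$, for $0\le i<j$. The sets $g_iX$ are disjoint subsets of $X^{3j}$, so $|X|\le32\ell$. From now on we work in $V'$.

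**Step 2: reserves and chains.** Every subset of $V'$ with more than $k/2+1$ vertices contains a generating set of size at most $c=2(32\ell)^3+1$. To see this, fix a vertex $a$ in it. The elements
$$w(a,y)w(y,z)w(a,z)^{-1}$$
are the arc weights of a switching of the other vertices, so they generate $\Gamma$. Keep $a$ and one pair $(y,z)$ for each value. Any switching conjugates all these values by the same element, so the kept set is generating.

Put $N=\lceil8c/\varepsilon\rceil$, and choose an integer $M>2$ with $(1-2/M)(1+\varepsilon/2)>1$. Set aside a new starting vertex and $\lceil k/N\rceil+2N+4M$ disjoint generating sets, called *reserves*. This takes at most $\varepsilon k/8+O(1)$ vertices.

A *chain* is an ordered set of $M$ vertices whose forward arcs all have the same weight, of order at least $2N+4M$. By Ramsey's theorem, every ordered subset of $V'$ of sufficiently large constant size contains $4N+8M$ vertices with constant forward weight $g$ and constant backward weight $g'$.

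One of $g,g'$ has order at least $2N+4M$. Otherwise $\operatorname{ord}(g)$ forward arcs followed by $\operatorname{ord}(g')$ backward arcs form a zero cycle. Thus the subset contains a chain. Greedily choose disjoint chains, avoiding the vertices set aside, that cover at least $(\frac12+\frac\varepsilon4)k$ vertices.

**Step 3: growth.** Restart with $B=\{1\}$. Passing through a chain replaces $B$ by a right translate of $B\{1,h,\dots,h^{M-2}\}$, where $h$ is conjugate to the chain's weight. Let $K=\langle h\rangle$. This is a proper subgroup, because $\Gamma$ is not cyclic. In every left coset $Z$ of $K$ meeting $B$, the gain is at least $\min(M-2,|Z\setminus B|)$.

*Claim.* If the chain would gain less than $2(M-2)$, and $N\le|B|\le k-N-4M$, then every unused reserve has a detour of gain at least $N$.

Among the cosets meeting $B$, choose $Z$ maximizing $|Z\setminus B|$. Put $B_1=BK$ and $B_0=B_1\setminus Z$. The hypothesis gives $|B_0\setminus B|<2M$. The available detour weights generate $\Gamma$. There are three cases.

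* If $B_0=\emptyset$, then $B\subseteq Z$, and a weight outside $K$ gains $|B|\ge N$.
* If $B_1=\Gamma$, the complement of $B\cup B_0$ lies in $Z$ and has at least $N+2M$ elements. A weight outside $K$ therefore gains at least $N$.
* Otherwise $B_0$ and $B_1$ are nonempty proper unions of left cosets of $K$. One differs from $B$ in at most $|K|/2+2M$ elements, and some available weight does not stabilize it. By Lemma 5, that weight gains at least $|K|/2-2M\ge N$.

This proves the claim.

Now use the next chain whenever it gains at least $2(M-2)$. Otherwise take a best detour in a fresh reserve. There are at most $k/N$ detours while $|B|$ is in the range of the claim, and at most $2N+4M$ others. So the reserves suffice and every chain is used. Then
$$|B|\ge\frac{2(M-2)}M\Big(\frac12+\frac\varepsilon4\Big)k>k,$$
a contradiction. ∎

## 4. Undirected graphs and Theorem 3(c)

From now on the group is $\mathbb Z_k$, written additively. Each edge of a graph is regarded as two opposite arcs. A *cycle* has length at least three, whereas a *directed cycle* may be a digon.

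Vertex weights $\pi$ and edge weights $e$ give arc weights $w(x,y)=\pi(x)+e(xy)$. These are *reversible*: every cycle has the same weight in both directions. Conversely, for reversible weights, $w(x,y)-w(y,x)$ sums to zero around cycles and so has the form $\pi(x)-\pi(y)$. Thus all reversible weightings arise in this way.

Put $\sigma(xy)=w(x,y)+w(y,x)$. For reversible weights, every cycle $Z$ satisfies
$$2w(Z)=\sum_{xy\in E(Z)}\sigma(xy).\tag{3}$$
In particular, if $k$ is odd and there is no zero cycle, the edges with $\sigma=0$ form a forest.

*Proof of Theorem 3(c).* Suppose there is no zero cycle. By Theorem 1, some edge $ab$ has $\sigma(ab)=0$. Two-colour the forest just described to split the other $k$ vertices into sets $Y_1,Y_2$, neither containing a zero directed cycle.

Let $W_1$ be the set of weights of $a$–$b$ paths with interior in $Y_1$. Those with nonempty interior have at least $|Y_1|$ weights, by Theorem 1. None of these weights is $w(a,b)=-w(b,a)$. Hence $|W_1|\ge|Y_1|+1$.

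Likewise the set $W_2$ for $b$–$a$ paths through $Y_2$ has at least $|Y_2|+1$ elements. So $W_1\cap(-W_2)$ contains an element other than $w(a,b)$, which gives a zero cycle. ∎

Let $d(k)$ be the largest minimum degree of a graph having a reversible $\mathbb Z_k$-weighting with no zero cycle. Diwan's degree theorem and $d(1)=1$ give
$$d(k)\le2k.\tag{4}$$

Write $\delta^*(J)$ for the largest minimum degree of a subgraph of $J$. Suppose $J$ is reversible with no zero cycle, and all its directed cycles have weights in a subgroup $K$. Switching along a spanning forest puts all arc weights in $K$, so
$$\delta^*(J)\le d(|K|).\tag{5}$$

## 5. Growing path weights in sparse graphs

A *block* is a connected graph with at least two vertices and no cutvertex. Fix an arc-weighted block $L$ and distinct vertices $s,t$. Let $P$ be the set of weights of $s$–$t$ paths in $L$.

A *frame* consists of disjoint nonempty vertex sets $U,T$ with $t\notin U$ and $|T|\le2$, *labels* $A_v\subseteq\mathbb Z_k$ for $v\in U$, not all empty, and constants $c_z$ for $z\in T$. It must satisfy two conditions.

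1. The graph $R$ obtained from $L[U\cup T]$ by identifying $T$ to one vertex $\tau$ is a block.
2. $A_v+w(Q)+c_z\subseteq P$ for every path $Q$ from $v\in U$ to $z\in T$ with $Q-z$ inside $U$.

Every label thus has a translate contained in $P$. Labels may be shrunk, provided one remains nonempty. The *initial frame* has $T=\{t\}$, $U=V(L)-t$, $c_t=0$, $A_s=\{0\}$, and all other labels empty.

Call $v$ *active* if $A_v\ne\emptyset$. Let $\deg(v)$ count its neighbours in $U\cup T$. For a set $F$ of arcs, let $\deg_F(v)$ count only those neighbours $x$ with $(x,v)\notin F$. Degree bounds for a frame refer to all $v\in U$.

**Absorbing a vertex.** Suppose $|U|\ge2$ and $x$ is active. Define $U',T'$ as follows.

* **(α)** If $R-x$ has a cutvertex other than $\tau$, take an end-block not containing $\tau$. Let $z$ be its cutvertex, $U'$ its other vertices, and $T'=\{z\}$.
* **(β)** Otherwise let $U'$ be the vertex set of any component of $L[U-x]$, and let $T'=T$.

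Vertices of $U'$ lose no neighbour except $x$. At least one is adjacent to $x$, since $R$ has no cutvertex. Give each such neighbour $v$ the label $A_v\cup(A_x+w(x,v))$, and keep the other labels.

In case (α), fix a path in $R$ from $z$ to $\tau$ avoiding $U'\cup\{x\}$. Let $c_z$ be its weight plus the constant at its end in $T$. In both cases, concatenating paths shows that we obtain a frame.

**Trimming.** In case (α), if $U'$ already contains an active vertex, we may instead take $T'=\{x,z\}$ and keep the old labels. Define $c_z$ as before. Define $c_x$ using an $x$–$\tau$ path in $R-z$, which necessarily avoids $U'$. This gives a frame in which no vertex of $U'$ has lost a neighbour.

**Lemma 6.** Let $F$ meet every zero directed cycle of $L-t$. Suppose a frame has a label $Y\ne\emptyset$ and $\deg_F\ge E$. Let $1\le j\le E-|T|$. Then there are a nonempty set $B$ and a frame with a label $Y+B$ and $\deg_F\ge E-|B|$, such that either $|B|=j$, or $|B|<j$ and $B$ is periodic.

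*Proof.* Consider frames with no larger $|T|$ whose labels have the form $Y+B_v$, where
$$|B_v|\le j,\qquad |B_v|+\deg_F(v)\ge E.$$
One exists, by shrinking the given labels. Choose one with $|U|$ minimum, and put $b=\max|B_v|$. If $b=j$, we are done. Otherwise $|U|\ge2$.

Let $|B_x|=b$. Suppose that $B_x+w(x,v)\not\subseteq B_v$ for every arc $(x,v)\notin F$ with $v\in U$. Absorb $x$, and for each remaining neighbour $v$ add to $B_v$ just one new element of $B_x+w(x,v)$, if there is one. The displayed conditions persist, contradicting minimality.

So every such $x$ has an arc $(x,v)\notin F$ with $B_x+w(x,v)=B_v$. Following these arcs gives a directed cycle avoiding $F$. Its nonzero weight stabilizes a set $B_v$ of size $b$. Take $B=B_v$. ∎

*Proofs of Theorems 4 and 3(b).* Write $k=p$ and suppose the required cycle does not exist. For Theorem 4 take $F=\emptyset$. For Theorem 3(b), let $F$ orient the forest $\{\sigma=0\}$ with all indegrees at most one.

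Let $L$ be an end-block of the graph, $t$ its cutvertex (any vertex if it has none), and $s$ a neighbour of $t$ in $L$. If necessary, change $w(s,t)$ so that it differs from $-w(t,s)$.

Apply Lemma 6 to the initial frame with $E=p+1$ and $j=p$. A nonempty periodic subset of $\mathbb Z_p$ is the whole group, so $P=\mathbb Z_p$. An $s$–$t$ path of weight $-w(t,s)$ does not use the arc $(s,t)$. It therefore closes to a zero cycle in the original weighting. ∎

## 6. Composite moduli: a coset of bounded index

In this section $L$ is reversible and has no zero cycle.

For a subgroup $H$, consider the graph of edges with $\sigma\in H$. By (3), its directed cycles have weights in $\{g:2g\in H\}$, a subgroup of order at most $2|H|$. By (4) and (5), this graph has an acyclic orientation $F_H$ with indegrees at most $4|H|$. Fix one for every $H$.

**Lemma 7.** Let $H=H(B)$ and $F=F_H$. Suppose a frame has a nonempty label $Y+B$ and $\deg_F\ge E\ge4$. Then some frame has $\deg_F\ge E-2$ and a label $Y+B'$, where $B'$ is a union of two distinct translates of $B$.

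*Proof.* Consider frames in which active vertices have labels $Y+B+b_v$ and $\deg_F(v)\ge E-1$, while inactive vertices have $\deg_F(v)\ge E$. Choose one with $|U|$ minimum. Since $E-1>|T|$, we have $|U|\ge2$.

Case (α) occurs for no active $x$. Indeed, if $U'$ contained an active vertex we could trim, and otherwise we could absorb $x$. Either would contradict minimality.

Suppose every edge between active vertices has $\sigma\in H$. As $F$ is acyclic, some active $x$ has $(x,v)\in F$ for all its active neighbours $v$. Absorb $x$, keeping the old labels at already active vertices. Their $F$-degrees do not change, again contradicting minimality.

So there are adjacent active vertices $x,y$ with $\sigma(xy)\notin H$. The elements $b_x+w(x,y)-b_y$ and $b_y+w(y,x)-b_x$ sum to $\sigma(xy)$, so we may assume the first is not in $H$. Absorb $x$, choosing in (β) the component containing $y$. The new label at $y$ is as required. ∎

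Call $(Y,D)$ *attainable* if $Y\neq\emptyset$ and some frame has $\deg\ge D$ and a label containing $Y$.

**Lemma 8.** Let $0\le j\le D$ be integers.

1. Suppose $(Y+B_0,D)$ is attainable and $|H(B_0)|\ge2\rho$, where $\rho\in\{1,2\}$. Then $(Y+B,D-j)$ is attainable for some periodic $B$ with $|B|\ge|B_0|+\rho(j-10|H(B)|)$.
2. Suppose $(Y,D)$ is attainable. Then $(Y+B,D-j)$ is attainable for some $B$ with $|B|\ge j-12|H(B)|$.

*Proof.* (1) We construct sets $B_i$ with nested stabilizers $H_i$, and frames having a label $Y+B_i$, such that
$$|B_i|\ge|B_0|+2\rho i,\qquad \deg\ge D-j,\qquad \deg_{F_{H_i}}\ge E_i:=D-2i-8|H_i|.$$
These conditions hold for $i=0$. If $2i+10|H_i|>j$, stop and take $B=B_i$.

Otherwise $E_i\ge D-j+4$, and Lemma 7 gives $B_{i+1}$. We have $H_{i+1}\supseteq H_i$ and $|B_{i+1}|\ge|B_i|+|H_i|$, and the new frame has $\deg_{F_{H_i}}\ge E_i-2\ge D-j$. This suffices if $H_{i+1}=H_i$. If not, then $|H_{i+1}|\ge2|H_i|$, and
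$$\deg_{F_{H_{i+1}}}\ge E_i-2-4|H_{i+1}|\ge E_{i+1}.$$

(2) If $j\le12$, take $B=\{0\}$. Otherwise apply Lemma 6 with $F=F_{\{0\}}$, $E=D-4$ and target size $j-6$. We obtain an attainable pair $(Y+B_0,D-4-|B_0|)$.

If $|B_0|=j-6$, take $B=B_0$. Otherwise $B_0$ is periodic. Apply (1) with $\rho=1$ and with $j-4-|B_0|$ in place of $j$. This gives $|B|\ge j-4-10|H(B)|\ge j-12|H(B)|$. ∎

**Proposition 9.** If every vertex of $L$ other than $t$ has degree at least $k+122$, then $P$ contains a coset of a subgroup of index at most $400$.

*Proof.* Put $j=\lfloor(k+122)/8\rfloor$, so that $8j\ge k+115$. Two applications of Lemma 8(2) give an attainable pair $(B_1+B_2,6j)$ with $|B_i|\ge j-12|H(B_i)|$.

Suppose $B_1+B_2$ contains a coset $B_0$ of a subgroup of order at least four. Lemma 8(1), with $Y=\{0\}$ and $\rho=2$, gives an attainable pair $(B,0)$ with
$$k\ge|B|\ge12j-20|H(B)|.$$
Then $|H(B)|\ge k/40$, and we are done.

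Otherwise apply Lemma 8(2) once more. We get $B_3$ with $|B_3|\ge6j-12|H(B_3)|$, such that a translate of $A=B_1+B_2+B_3$ lies in $P$. The subgroup $K=H(A)$ contains every $H(B_i)$. Kneser's theorem states that
$$|A|\ge|B_1+K|+|B_2+K|+|B_3+K|-2|K|.$$
Hence $k\ge8j-38|K|$, so $|K|\ge4$.

If both $B_1$ and $B_2$ contained more than half of some $K$-coset, their sum would contain a full coset. So $|B_i+K|\ge2|B_i|$ for some $i\in\{1,2\}$. Kneser's inequality now gives $k\ge9j-50|K|$, whence $|K|\ge k/400$. ∎

## 7. Proof of Theorem 3(a)

It remains to pass from a coset of bounded index to the whole group, at a bounded cost in degree. We use two published theorems.

* **Thomas–Wollan (2005).** In a $10\ell$-connected graph, any $\ell$ disjoint pairs of vertices can be joined by disjoint paths.
* **Chudnovsky–Geelen–Gerards–Goddyn–Lohman–Seymour (2006), for $\mathbb Z_2$.** Give the edges of a graph weights in $\mathbb Z_2$. An *$A$-path* has distinct ends in the vertex set $A$ and no internal vertex in $A$. Either there are $r$ disjoint $A$-paths of odd weight, or at most $2r-2$ vertices meet all of them.

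The next lemma is a form of a theorem of Penev, Thomassé and Trotignon.

**Lemma 10.** If $\delta^*(J)\ge2c^2+c$, then $J$ has a $c$-connected subgraph $Q$ with $\delta^*(Q)\ge\delta^*(J)-2c^2$.

*Proof.* We may assume $J$ has minimum degree $\delta^*(J)$. Put $\partial U=\sum_{z\notin U}\min(c,|N(z)\cap U|)$, and choose a minimal nonempty $U$ with $\partial U\le2c^2$. Then $J[U]$ has minimum degree at least $\delta^*(J)-2c^2\ge c$.

Let $Q$ be induced by $U$ and all vertices with at least $c$ neighbours in $U$. Suppose a set $X$ with $|X|<c$ separates $Q$ into two parts. Both parts meet $U$, say in $U_1$ and $U_2$. But $\partial U_1+\partial U_2\le\partial U+2c|X|\le4c^2$, contradicting minimality. ∎

Let $k\ge2$. Let $\Pi$ consist of the smallest prime divisor of $k$ and all its prime divisors up to $400$. Put $r=802|\Pi|$, which is bounded by an absolute constant. Let $p_1,\dots,p_r$ run periodically through $\Pi$, with indices taken modulo $r$.

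A *necklace* consists of disjoint cycles $Z_1,\dots,Z_r$ (*beads*), distinct vertices $a_i,b_i\in Z_i$, and disjoint $b_i$–$a_{i+1}$ paths (*links*) whose interiors avoid the beads. We require that the two $a_i$–$b_i$ paths in $Z_i$ (*sides*) have different weights modulo $p_i$. Their difference is the *gap* of the bead. By reversibility, it is unchanged when both sides are reversed.

Let $m(k)$ be the maximum of the numbers $2d(k/p)$ for odd primes $p\mid k$, together with $d(k/2)$ if $k$ is even.

**Lemma 11.** There is an absolute constant $C_1$ such that every reversible graph $G$ with no zero cycle and $\delta^*(G)\ge m(k)+C_1$ contains a necklace.

*Proof.* Put $c=50r$ and take $C_1$ sufficiently large. Lemma 10 gives a $c$-connected subgraph $Q$ with $\delta^*(Q)\ge\delta^*(G)-2c^2$. Call an edge *$p$-useful* if $\sigma\not\equiv0\pmod p$.

We choose a $c$-connected subgraph $Q_0$ and disjoint $V(Q_0)$-paths $S_1,\dots,S_r$, beginning with the indices for which $p_i=2$.

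If $k$ is odd, put $Q_0=Q$. If $k$ is even and $Q$ has $r$ disjoint $2$-useful edges, put $Q_0=Q$ and use such edges for these $S_i$.

In the remaining case we adapt a parity argument of Thomassen. Delete at most $2r$ vertices from $Q$ to obtain $Q_1$ with no $2$-useful edge. Each edge of $Q_1$ has a parity independent of its direction. In a subgraph of minimum degree $\delta^*(Q_1)$, switch to maximize the number of even edges. At least half the edges at each of its vertices are then even. Lemma 10 gives a $c$-connected graph $Q_0$ of even edges with
$$\delta^*(Q_0)\ge\delta^*(Q_1)/2-2c^2.$$

For any set $X$ of at most $2r$ vertices, $Q_1-X$ is $2$-connected and has $\delta^*>d(k/2)$. By (5), it has a cycle of odd weight. Join two vertices of $Q_0-X$ to this cycle by disjoint paths. One of the two resulting paths between them is odd, and it contains an odd $V(Q_0)$-path. The $A$-path theorem therefore gives $r$ disjoint odd $V(Q_0)$-paths in $Q_1$. Use these for the indices with $p_i=2$.

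In every case, $\delta^*(Q_0)>d(k/p)+2r$ for all odd $p\in\Pi$. By (3) and (5), $Q_0$ still has a $p$-useful edge after any $2r$ vertices are deleted. Choose the remaining $S_i$ greedily as disjoint $p_i$-useful edges.

Let $x_i,y_i$ be the ends of $S_i$, and choose further distinct vertices $a_1,\dots,a_r$ of $Q_0$. Join each of $x_i,y_i$ to each of $a_i,a_{i+1}$ by internally disjoint paths in $Q_0$. To do so, choose $8r$ distinct neighbours for the path ends outside the $3r$ named vertices, delete the named vertices, and apply Thomas–Wollan.

Let $Z_i$ consist of $S_i$ and the paths from $a_i$ to $x_i$ and $y_i$. If $S_i$ is a useful edge, the gaps for the choices $b_i=x_i$ and $b_i=y_i$, suitably signed, sum to $\sigma(x_iy_i)$. So one is nonzero modulo $p_i$. If $S_i$ is one of the odd paths, both gaps are odd. Choose $b_i$ accordingly, and keep its path to $a_{i+1}$ as the link. ∎

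*Proof of Theorem 3(a).* We first show that, for an absolute constant $C_0$,
$$d(k)\le\max\{k,m(k)\}+C_0.\tag{6}$$
Suppose $G$ has no zero cycle and its minimum degree $\delta$ exceeds this bound, with $C_0$ sufficiently large. Passing to an end-block, we may assume that $G$ is $2$-connected and all vertices except one, $z_0$, have degree at least $\delta$.

**A smallest necklace.** Lemma 11 applies after deleting $z_0$ and $3r+1$ other vertices. So a necklace $\mathcal N$ in $G$ with the fewest vertices misses at least $3r+2$ vertices.

We claim that for each side or link $S$, at most one vertex outside $\mathcal N$ has ten or more neighbours on $S$. Suppose $v,v'$ both do, and the fifth neighbour of $v$ comes no later than the fifth of $v'$. Let $I$ be the subpath between the first and fifth neighbours of $v$. Let $I'$ be the subpath between the sixth and tenth neighbours of $v'$. These are disjoint, and each has at least three internal vertices.

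Replacing $I$ by the two-edge path through $v$ saves vertices. By minimality, $S$ must be a side of some $Z_i$, and the replacement must change its weight modulo $p_i$. Now use the cycle formed by $I$ and $v$ as the $i$th bead. Discard the other old side, add the rest of $S$ to the adjacent links, and shortcut $I'$ through $v'$. This adds two vertices and removes at least three, a contradiction.

**A dense block outside the necklace.** From $G-V(\mathcal N)$ delete $z_0$ and the at most $3r$ exceptional vertices in the claim. What remains is nonempty and has minimum degree at least
$$\delta-27r-3r-1\ge k+122.$$
Let $J$ be one of its components, and take a shortest path in $G$ from $\mathcal N$ to $J$, ending at $y$. If $J$ is a block, put $L=J$ and $t=y$. Otherwise choose an end-block $L$ of $J$, with cutvertex $t$, such that $y\notin L-t$, and extend the path inside $J$ to $t$. Either way, there is an $\mathcal N$–$L$ path ending at $t$.

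By $2$-connectivity there are two disjoint $\mathcal N$–$L$ paths. We may assume one ends at $t$: otherwise follow the previous path back from $t$ until it first meets one of them or $\mathcal N$, and reroute. Let the other end at $s$. By Proposition 9, the $s$–$t$ path weights in $L$ contain a coset of a subgroup $H$ of index at most $400$.

**Closing the cycle.** Let $u_1,u_2$ be the ends of the two connecting paths in $\mathcal N$. Some $u_1$–$u_2$ route in $\mathcal N$ traverses at least $r/2-1$ consecutive beads from end to end. If $u_1,u_2$ are not on a common bead, take the better of the two directions. If both lie on $Z_i$, join them disjointly to $\{a_i,b_i\}$ within $Z_i$ and traverse all the other beads.

For each $p\in\Pi$, this route includes at least $400$ beads with $p_i=p$. Their sides can be chosen independently. So the cycle weights of $G$ contain a translate of
$$A=H+\sum_i\{0,g_i\},$$
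where the $g_i$ are the gaps of the traversed beads.

Suppose $A\ne\mathbb Z_k$. Then $H(A)$ is a proper subgroup containing $H$, so it lies in $p\mathbb Z_k$ for some $p\in\Pi$. Starting from $H$, add $400$ summands with $p_i=p$ one at a time. Each enlarges the set by at least $|H|$, since otherwise $g_i$ would stabilize a partial sum and hence $A$. This gives $|A|\ge401|H|>k$, which is impossible.

Thus $A=\mathbb Z_k$ and $G$ has a zero cycle. This contradiction proves (6).

**Solving the recursion.** By (4), $m(k)\le4k/3$. So (6) gives $d(k)\le4k/3+C_0$, which also holds for $k=1$. Substituting this into the definition of $m(k)$ gives $m(k)\le8k/9+2C_0$. A second application of (6) yields
$$d(k)\le k+3C_0.$$
Theorem 3(a) follows with $C=3C_0+1$. ∎
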